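\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Near-Capacity Quantum Secure Direct Communication over Noisy Long-Distance Free-Space Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global decentralized networks need links that remain private against quantum computers, and the longest of these links run through free space. The long-distance free-space quantum secure direct communication (LF QSDC) proposal addresses this need, but it has only a predicted rate curve and no security proof. This article introduces photon-heralded QSDC (PH QSDC), which needs neither quantum memory nor a stored encryption key, and proves its finite-size security against general attacks. Let $\eta$ be the transmissivity and $r$ the background noise relative to $\eta$. For $r\le1/5$ and $\eta\le r^3/8$, PH QSDC delivers at least $\eta[1-3r\ln(1/r)-4r]$ secret nats per mode, while no point-to-point protocol exceeds $\eta[1-r\ln(1/r)]$. A memory-assisted variant lowers the coefficient $3$ to $5/2$. We prove that multi-rail hashing, the leading earlier method for weak noise, cannot go below $3$ in the high-loss limit. These results improve the lower bound on the two-way capacities of the thermal-loss channel. They also determine the capacity lost to weak background light up to a constant factor, uniformly in the loss.
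\end{abstract}

\section{Introduction}

Web 3.0 services rely on public-key cryptography that a quantum computer could break. Quantum secure direct communication (QSDC) offers confidentiality that rests on physics instead. To serve a global network it must work over satellite-scale links, where almost every photon is lost and background light competes with the few that arrive.

The DL04 protocol \cite{dl04} encodes a message on photons that make a round trip. It has been made memory-free \cite{sun20} and demonstrated in free space \cite{pan20}. Pan et al.\ later realized a one-way scheme that uses a shared key \cite{pan25}, and Sun et al.\ reached 11.4~km over free space and fiber \cite{sun26}. Su et al.\ analyzed a memory-free protocol with a key pool under collective attacks \cite{su26}. Zhou et al.\ proposed LF QSDC \cite{lf}, which adds coding, tracking and atmospheric correction to memory-free DL04. Their predicted rate vanishes near 28~dB of loss, and they list a security proof as an open challenge. We take up their goal of a high provable rate at long distance.

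\textbf{Challenges with Loss and Background Light:} Without noise, the private capacity is $-\ln(1-\eta)\approx\eta$ nats per mode \cite{plob}. DL04 achieves only $O(\eta^2)$, since its photons cross the link twice. Sending one photon in $m$ modes gives at most $\eta(\ln m)/m<0.37\eta$. The reverse coherent information (RCI) \cite{rci} attains the noiseless capacity, but with about $r\eta$ noise photons per mode it drops to about $\eta[1-r\ln(e/(r\eta))]$. For every fixed $r>0$ this becomes negative at high loss.

Several works improve on the RCI. Ortolano et al.\ optimize Gaussian measurements \cite{orto}. Mele et al.\ \cite{mlg} give a qubit encoding and a \emph{multi-rail} bound, which applies the photon-number heralding of Duan et al.\ \cite{duan} and Winnel et al.\ \cite{winnel} to noisy channels. Barber and Pirandola improve the qubit encoding and report that the multi-rail bound stays ahead of it at low thermal noise \cite{bp1}. They also prove that the RCI is never optimal between zero noise and the entanglement-breaking threshold \cite{bp2}. To our knowledge, none of these works determines what fraction of the noiseless capacity survives at high loss.

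\textbf{Advantages of Photon Heralding:} We use the multi-rail source of \cite{duan,winnel,mlg}. Many photons are spread over a block of modes, and the block is kept if exactly one photon is detected. The heralded state then depends on the channel only through $r$, so the noise penalty stops growing with the loss. Table~\ref{tab:cmp} compares the resulting rates.

\begin{table}[t]
\caption{Secret Rate Divided by $\eta$, as $\eta\to0$ at Fixed Small $r$}
\label{tab:cmp}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|}
\hline
\textbf{Scheme} & \textbf{Rate}$/\eta$\\\hline
DL04, LF QSDC \cite{dl04,lf} & $0$\\\hline
RCI \cite{rci} & $0$\\\hline
One photon per block & $<0.37$\\\hline
Multi-rail hashing (Theorem~\ref{thm:mr}) & $1-3r\ln\frac1r+O(r)$\\\hline
\textbf{PH QSDC, memory-free} & $\ge1-3r\ln\frac1r-4r$\\\hline
\textbf{PH QSDC, with memory} & $\ge1-\frac52r\ln\frac1r-5r$\\\hline
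Any protocol \cite{plob} & $\le1-r\ln\frac1r$\\\hline
\end{tabular}
\end{table}

This article contributes the following:
\begin{enumerate}
\item A memory-free protocol with a finite-size proof against general attacks (Theorem~\ref{thm:sec}) and a closed-form rate that holds under unknown fading (Theorem~\ref{thm:rate}).
\item A memory-assisted protocol that gives a new lower bound on the two-way quantum and private capacities (Theorem~\ref{thm:mem}).
\item The order of the capacity lost to background light, uniformly in the loss (Theorem~\ref{thm:cap}).
\item A proof that the new bound exceeds fully optimized multi-rail hashing at high loss and weak noise (Theorem~\ref{thm:mr}).
\end{enumerate}
Section~II describes the protocol, Section~III proves its guarantees, and Section~IV compares it with the capacity and with earlier bounds. Implementation and limitations follow.

\section{Photon-Heralded QSDC Overview}

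As in DL04, Bob sends light to Alice, the two check for eavesdropping, and Alice returns her message. Unlike in DL04, Alice measures the light on arrival and her return signal is classical.

\subsection{Channel Model}

Each mode passes through a thermal-loss channel with transmissivity $\eta$ and $\nu>0$ noise photons at the output \cite{fs}. Define
\begin{equation}
r=\nu(1+\nu-\eta)/\eta,\qquad \lambda=\ln(1/r),
\end{equation}
so that $r\approx\nu/\eta$ at high loss. We assume $r<1$. Since $r-1=(\nu-\eta)(1+\nu)/\eta$, this means $\nu<\eta$; otherwise the channel is entanglement breaking.

Rates are in nats per mode. Let $C$ be the capacity for private messages when an authenticated two-way public channel is available. It equals the secret-key capacity, because a key can pad a message and a random message is a key. The two-way quantum capacity satisfies $Q_2\le C$. With $\bar n=\nu/(1-\eta)$ and $g(x)=(1+x)\ln(1+x)-x\ln x$, it is known \cite{rci,plob} that
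\begin{align}
Q_2&\ge-\ln(1-\eta)-g(\bar n),\label{eq:rci}\\
C&\le-\ln(1-\eta)-\bar n\ln\eta-g(\bar n).\label{eq:plob}
\end{align}

\subsection{Quantum State Preparation}

A block has $m\ge2$ modes and $M\ge1$ photons. There are $d_M=\binom{M+m-1}{M}$ occupation patterns $\bn=(n_1,\dots,n_m)$. Put
\begin{equation}
\Lambda=M+m-1,\quad Z=M+mr,\quad \kappa=\ln(1+\Lambda/r).
\end{equation}
The protocol takes $m$ to be a prime power. Then $\mathbb C^m$ has $m+1$ mutually unbiased bases $\{u_{tj}\}_{j=1}^m$, $t=0,\dots,m$, with $t=0$ the standard basis, and \cite{wf,kr}
\begin{equation}
\textstyle\sum_{t,j}\proj{u_{tj}}^{\otimes2}=I+\mathrm{SWAP}.\label{eq:mub}
\end{equation}
For each of $T$ blocks, Bob does the following:
\begin{enumerate}
\item He draws a label. It is ``data'' with probability $1-p$, and otherwise ``test $t$'' with $t$ uniform. Data blocks use basis $0$.
\item He draws $\bn$ uniformly and sends $n_j$ photons in the $j$th mode of that basis.
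\end{enumerate}
For $m=2$ and $M=1$ these are the signals of the six-state protocol \cite{bruss}.

\subsection{Measurement and Two-Way Communication}

Alice draws her own label independently in the same way and counts photons in that basis. After all $T$ blocks, both announce their labels. A block is \emph{retained} if the labels agree and Alice saw exactly one photon; $j$ denotes its mode.

Suppose $N$ blocks are retained, of which $D$ are data blocks. A retained block is a test with probability $\gamma=p^2/[p^2+(m+1)(1-p)^2]$.

\subsection{Security Checking Process}

The parties publish $(\bn,j)$ for each retained test block. Define
\begin{equation}
x=1-\frac{(m+1)n_j-M}{\Lambda},\qquad y=\ln\Big(1+\frac{n_j}{r}\Big),
\end{equation}
so that $|x|\le m$ and $0\le y\le\kappa$. For a security parameter $\epsilon\in(0,1)$ they compute
\begin{align}
\Delta&=\tfrac{2(m+1)}{\gamma}\sqrt{N\ln(1/\epsilon)},\nonumber\\
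\hat X&=\tfrac{1-\gamma}{\gamma}\textstyle\sum_{\text{all tests}}x+\Delta,\nonumber\\
\hat Y&=\tfrac{(1-\gamma)(m+1)}{\gamma}\textstyle\sum_{\text{tests with }t=0}y+\kappa\Delta,\nonumber\\
H&=\kappa(D-\hat X)-\hat Y.
\end{align}
Fix a decoding threshold $\theta\le\ln(Z/r)$ and set $k=\lceil\log_2((Z/r)^De^{-D\theta}/\epsilon)\rceil$. For an $\ell$-bit message, they abort unless
\begin{equation}
(\ell+k+1)\ln2\le H-2\ln(1/\epsilon).\label{eq:accept}
\end{equation}

\subsection{Message Encoding and Decoding}

Let $J\in\{1,\dots,m\}^D$ be Alice's data outcomes and $w$ her message. She draws independent two-universal hash functions $h_1$ and $h_2$ with $k$ and $\ell$ output bits. In a single public transmission she sends
\begin{equation}
h_1,\quad h_2,\quad h_1(J),\quad h_2(J)\oplus w.
\end{equation}
This is the usual way to turn correlated data into a wiretap channel \cite{maurer}.

Using his patterns, Bob lists all strings with $\sum_{\text{data}}y\ge D\theta$. If exactly one of them matches $h_1(J)$, he uses it to recover $w$. Otherwise he declares failure.

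\section{Secure Long-Distance Free-Space Transmission Techniques}

\subsection{The Heralded State}

\subsubsection{Design}
Let $a_j$ be the transmitted modes (system $A$), and give Bob reference modes $b_j$ (system $B$). Set $L=\sum_ja_jb_j$. His source is equivalent to the state
\begin{equation}
d_M^{-1/2}\textstyle\sum_{\bn}\ket{\bn}_B\ket{\bn}_A=d_M^{-1/2}\,(L^\dagger)^M\ket0/M!.
\end{equation}
The operator $L$ is unchanged when the $a_j$ are rotated by a unitary and the $b_j$ by its conjugate. Bob can therefore prepare any of his ensembles after the transmission, by counting photons on $B$ in the conjugate basis.

\subsubsection{Mathematical Formulation}
Put $G=1+\nu$ and $\tau=\eta/G$. Let $\sigma_F$ be the unnormalized state of $BA$ when $F$ photons arrive. These are the states studied in \cite{mlg}, and the case $m=2$, $M=F=1$ appears in \cite{kish}. We need them in operator form.

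\begin{lemma}\label{lem:state}
On the sector with $M$ photons in $B$ and $F$ in $A$,
\begin{equation}
\sigma_F=\frac{\tau^F(1-\tau)^{M-F}}{d_M\,G^{m+F}}\sum_{s=0}^{F}r^{F-s}\frac{(L^\dagger)^sL^s}{(s!)^2}.\label{eq:sigma}
\end{equation}
\end{lemma}
\begin{proof}
The channel is pure loss $\tau$ followed by a quantum-limited amplifier of gain $G$. With multi-indices $l,q$ and total number operator $\hat n$, their Kraus operators are
\[
\sqrt{\tfrac{(1-\tau)^{|l|}}{l!}}\;\tau^{\hat n/2}a^l,\qquad
\sqrt{\tfrac{(\nu/G)^{|q|}}{q!}}\;(a^\dagger)^qG^{-(\hat n+m)/2}.
\]
Since $a_je^{L^\dagger}\ket0=b_j^\dagger e^{L^\dagger}\ket0$, they map $e^{L^\dagger}\ket0$ to
\[
G^{-m/2}(1-\tau)^{|l|/2}(\nu/G)^{|q|/2}\,e^{\sqrt{\tau/G}\,L^\dagger}\ket l_B\ket q_A .
\]
The sector $(M,F)$ selects the $s$th term of the exponential, with $|l|=M-s$ and $|q|=F-s$. Summing over $l,q$ and using $r=(1-\tau)\nu/\tau$ gives \eqref{eq:sigma}.
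\end{proof}

In particular $\sigma_1=c\,(L^\dagger L+r)/d_M$, where
\begin{equation}
c=\frac{\eta(1-\tau)^{M-1}}{G^{m+2}},\qquad 1-(M+m+1)\eta\le\frac c\eta\le1.\label{eq:c}
\end{equation}

\begin{lemma}\label{lem:pi}
On the sector $(M,1)$ the following hold.
\begin{enumerate}
\item[(a)] $L^\dagger L=\Lambda\Pi$ for a projector $\Pi$ of rank $d_{M-1}=d_MM/\Lambda$.
\item[(b)] $\bra{\bn,j}e^{\kappa\Pi}\ket{\bn',j}=\delta_{\bn\bn'}\,e^{y}$.
\item[(c)] If a state $\varrho$ is tested in a uniformly random basis, then $\E x=\Tr\varrho(I-\Pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the sector $(M-1,0)$ we have $LL^\dagger=\sum_jb_jb_j^\dagger=\Lambda$, which gives (a). Part (b) follows from $e^{\kappa\Pi}=I+L^\dagger L/r$ and $\bra jL^\dagger L\ket j=b_j^\dagger b_j$.

In basis $t$, the value $n_j$ is the outcome of the observable $\sum_jb_{tj}^\dagger b_{tj}a_{tj}^\dagger a_{tj}$, built from the rotated modes. By \eqref{eq:mub}, the sum of these observables over $t$ is
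\[
\textstyle\sum_{i,i'}\big(b_i^\dagger b_i\,a_{i'}^\dagger a_{i'}+b_i^\dagger b_{i'}\,a_i^\dagger a_{i'}\big)=M+\Lambda\Pi .
\]
This proves (c).
\end{proof}

On the honest channel, exactly one photon therefore arrives with probability $cZ$, and the state is then
\begin{equation}
\rho=\frac{\Lambda\Pi+r}{Zd_M},\quad \bar x:=\Tr\rho(I-\Pi)=\frac rZ\Big(m-\frac M\Lambda\Big).\label{eq:rho}
\end{equation}

\subsection{Security Against General Attacks}

\subsubsection{Design}
Eve controls the quantum channel and may act jointly on all blocks. The legitimate devices are ideal. In this subsection $r>0$ is only a design parameter and need not describe the channel.

The idea is that a state near the range of $\Pi$ cannot make $j$ predictable unless $n_j$ is large, and the tests bound both effects. We use martingale estimation as in \cite{boileau} and projection onto a likely subspace as in \cite{bf}. The step specific to our protocol is the operator bound \eqref{eq:key}.

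\subsubsection{Mathematical Formulation}
We use the leftover hash lemma \cite{renner} in this form. Let $\omega=\sum_J\proj J\otimes\omega^J$ with $0\le\omega^J\le\beta\sigma$ for all $J$. On average, two-universal hashing of $J$ to $\ell$ bits leaves an operator within trace distance $\frac12(2^\ell\beta\Tr\sigma\Tr\omega)^{1/2}$ of one in which the hash value is uniform and independent.

\begin{theorem}\label{thm:sec}
Under any attack, Bob outputs a wrong message with probability at most $\epsilon$. For any two messages, Eve's final states are within trace distance $5\epsilon$. Her state includes all public communication and whether Bob declares failure.
\end{theorem}
\begin{proof}
\emph{Correctness.} In each block $\sum_je^{y}=Z/r$, so Bob's list has at most $(Z/r)^De^{-D\theta}\le\epsilon2^k$ members. Each member other than $J$ matches $h_1(J)$ with probability at most $2^{-k}$.

\emph{Reduction.} Alice's total photon number commutes with her basis choice, so it can be measured first. Whether the labels agree is independent of the quantum state. Condition on the retained set and on the labels of all other blocks, and give Eve a purification $E$ of the retained blocks. Their labels are still independent of each other and of this state. It suffices to prove the claim under this conditioning.

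Let $v$ record these labels and the test outcomes. Let $\psi_v$ be the resulting unnormalized vector on the data blocks and $E$, so that $\sum_v\|\psi_v\|^2=1$. Define two projectors on the data blocks:
\begin{itemize}
\item $W_v$: measuring $\{\Pi,I-\Pi\}$ on every block gives the second outcome at most $\hat X$ times.
\item $P_v$: photon counting gives $\sum_{\text{data}}y\le\hat Y$.
\end{itemize}

\emph{Estimation.} Imagine drawing the labels and measuring the blocks one at a time, with $\{\Pi,I-\Pi\}$ used on data blocks. Assign a data block the indicator of $I-\Pi$, and assign a test block the value $-(1-\gamma)x/\gamma$. By Lemma~\ref{lem:pi}(c), each value has mean zero given the past. Each is at most $(m+1)/\gamma$ in modulus. By Azuma's inequality, their sum exceeds $\Delta$ with probability at most
\[
\exp\big(-\Delta^2\gamma^2/[2N(m+1)^2]\big)=\epsilon^2 .
\]
Measurements on different blocks commute, so $\sum_v\|(I-W_v)\psi_v\|^2\le\epsilon^2$.

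Repeat the argument with the actual measurements. Assign $y$ to a data block, $-(1-\gamma)(m+1)y/\gamma$ to a test with $t=0$, and $0$ to any other test. This gives $\sum_v\|(I-P_v)\psi_v\|^2\le\epsilon^2$.

Put $\phi_v=P_vW_v\psi_v$. Then
\[
\psi_v-\phi_v=(I-P_v)\psi_v+P_v(I-W_v)\psi_v,
\]
so $\sum_v\|\psi_v-\phi_v\|^2\le4\epsilon^2$. Replacing $\psi_v$ by $\phi_v$ thus changes the final state by at most $2\epsilon$ in trace distance.

\emph{Eve's information.} Fix $v$ and let $P_J=P_v\proj J$. By the definition of $W_v$,
\[
W_v\le e^{-\kappa(D-\hat X)}\,(e^{\kappa\Pi})^{\otimes D}.
\]
By Lemma~\ref{lem:pi}(b), the operator $P_J(e^{\kappa\Pi})^{\otimes D}P_J$ is diagonal with entries at most $e^{\hat Y}$. Hence
\begin{equation}
\|W_vP_JW_v\|=\|P_JW_vP_J\|\le e^{-H}.\label{eq:key}
\end{equation}
When $\phi_v$ is measured and Alice obtains $J$, Eve's operator is therefore
\[
\Tr_{AB}\big[W_vP_JW_v\proj{\psi_v}\big]\le e^{-H}\Tr_{AB}\proj{\psi_v}.
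\]

\emph{Hashing.} Fix $h_1$, and give Eve a register of $k+1$ bits holding $h_1(J)$ and the failure flag. The last bound persists with the identity on this register appended. The hash lemma thus applies to $h_2$ with $\beta=e^{-H}$, $\Tr\sigma=2^{k+1}\|\psi_v\|^2$ and $\Tr\omega\le\|\psi_v\|^2$.

If \eqref{eq:accept} holds, the resulting distance is at most $\frac\epsilon2\|\psi_v\|^2$. If it fails, nothing that depends on $w$ is sent. Summing over $v$, Eve's state is within $5\epsilon/2$ of an operator that does not depend on $w$.
\end{proof}

\subsection{Rate Under Atmospheric Fading}

\subsubsection{Design}
Turbulence and pointing errors make the channel fluctuate. We let $(\eta,\nu)$ be constant within a block and follow a stationary ergodic process across blocks. Neither party learns the individual values. A phase common to a block has no effect, because the block has a definite photon number.

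\subsubsection{Mathematical Formulation}
Define
\begin{equation}
\Gamma(m,M,r)=\frac Zm\ln\frac{\Lambda+r}{Z}-r\Big(1-\frac{M}{m\Lambda}\Big)\kappa .\label{eq:gamma}
\end{equation}
The eigenvalues of $\rho$ are $re^\kappa/(Zd_M)$ and $r/(Zd_M)$, and $\rho_B=I/d_M$. Therefore
\begin{equation}
m\Gamma/Z=\kappa(1-\bar x)-\ln(Z/r)=-S(A|B)_\rho .\label{eq:ci}
\end{equation}
So $c\Gamma$ is also the one-photon term of multi-rail hashing, which uses quantum memories. The next theorem attains it by photon counting alone.

\begin{theorem}\label{thm:rate}
On a static channel, PH QSDC achieves every rate below $c\,\Gamma(m,M,r)$, with $\epsilon$ and the abort and failure probabilities tending to zero. Under fading, the same holds with $c$ and $r$ replaced by $\E[c]$ and $\E[cr]/\E[c]$.
\end{theorem}
\begin{proof}
Let $\bar y$ be the mean of $y$ in the state $\rho$. Choose $p=T^{-1/5}$, $\epsilon=1/T$ and $\theta=\bar y-\delta$ with $\delta>0$. Then $\gamma$ is of order $T^{-2/5}$, so $\Delta$ and the fluctuations of $\hat X$ and $\hat Y$ are $o(T)$.

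In probability, $D/T\to cZ$, $\hat X/D\to\bar x$ and $\hat Y/D\to\bar y$. Moreover, $J$ is on Bob's list with probability tending to one. The terms in $\bar y$ cancel:
\[
(H-k\ln2)/D\to\kappa(1-\bar x)-\ln(Z/r)-\delta .
\]
Divide \eqref{eq:accept} by the $mT$ modes used, apply \eqref{eq:ci}, and let $\delta\to0$.

Under fading, the blocks are independent given the channel sequence, and $\sigma_1$ is linear in $(c,cr)$. All the sums above concentrate on their conditional means. By the ergodic theorem these converge, after division by $T$, to the values for $\E[\sigma_1]$.
\end{proof}

\subsection{Memory-Assisted Enhancement}

\subsubsection{Design}
With quantum memories and a known static channel, the parties can distill entanglement from $\rho$ and teleport the message. Alice heralds one photon without measuring its mode, and so holds $\log_2m$ qubits.

Hashing pays to transfer all these qubits to Bob, even when the photon is background noise. We show that Bob can recognize most noise photons, without disturbing the signal, once he holds slightly more than half of the qubits. The remaining qubits of those photons need not be transferred.

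Interrupting hashing to discard bad copies goes back to \cite{vv}. Merging part of a system and then testing it is the method of \cite{bp2}, where the receiver keeps one qubit. A threshold at half the qubits is familiar from quantum identification \cite{hw}. What is new here is the rank test below, whose saving per noise photon grows as $\frac12\ln m$.

\subsubsection{Mathematical Formulation}
We use state merging \cite{how}. Given many copies of a finite-dimensional state, Alice can transfer a system $A'$ to Bob, who holds $B'$, by local operations and classical communication. The entanglement cost per copy is $S(A'|B')$, and a negative cost is a gain. The joint state with all other systems is preserved with vanishing error.

\begin{theorem}\label{thm:mem}
For $m=2^b$ and every $M\ge1$,
\begin{equation}
Q_2\ge c\Big[\Gamma(m,M,r)+r\ln2\sum_{b/2<s<b}\big(1-2^{b-2s}\big)\Big].\label{eq:mem}
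\end{equation}
The second term in the bracket is at least $\frac r2\ln m-r$.
\end{theorem}
\begin{proof}
Write $A$ as qubits $A_1\cdots A_b$. For $0\le s<b$, let $\Pi_s$ project onto the support of $\Tr_{A_{>s}}\Pi$ in $BA_{\le s}$, and extend it by the identity. Then $\Pi\le\Pi_{b-1}\le\dots\le\Pi_0$, and \eqref{eq:rho} gives
\begin{equation}
\rho=\Pi_s\rho\Pi_s+\frac{r}{Zd_M}(I-\Pi_s).\label{eq:split}
\end{equation}
The space $BA_{\le s}$ has dimension $2^sd_M$, whereas $\Tr_{A_{>s}}\Pi$ has rank at most $2^{b-s}d_{M-1}\le2^{b-s}d_M$. Therefore
\begin{equation}
q_s:=\Tr\rho(I-\Pi_s)\ge\frac{rm}{Z}\big(1-2^{b-2s}\big).\label{eq:qs}
\end{equation}

The protocol has stages $s=0,\dots,b-1$. At stage $s$, Bob holds $BA_{\le s}$ of each surviving copy and measures $\{\Pi_s,I-\Pi_s\}$. Copies with the second outcome are abandoned. Alice then merges $A_{s+1}$ of the others. Because the projectors are nested, these survivors form a fraction $1-q_s$ of all copies and are in the state $\rho_s=\Pi_s\rho\Pi_s/(1-q_s)$.

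The two terms of \eqref{eq:split} have orthogonal supports already on $BA_{\le s}$. In the second term, $A_{s+1}$ is maximally mixed and uncorrelated. Hence stage $s$ costs
\begin{multline*}
(1-q_s)\,S(A_{s+1}|BA_{\le s})_{\rho_s}\\
=S(A_{s+1}|BA_{\le s})_\rho-q_s\ln2
\end{multline*}
per original copy. By the chain rule, the net gain is $-S(A|B)_\rho+\ln2\sum_sq_s$. There are $cZ/m$ copies per mode, so \eqref{eq:ci}, \eqref{eq:qs} and $q_s\ge0$ give the rate \eqref{eq:mem}.

Early stages may borrow entanglement. Since $Q_2>0$ for $r<1$ \cite[Thm.~1]{mlg}, the channel can supply the loan for a first batch. When the net gain is positive, each batch repays the loan for the next. Letting first the batch size and then the number of batches grow makes the loan's cost vanish.

Finally, the sum in \eqref{eq:mem} is at least $b/2-4/3$ for even $b$ and at least $b/2-7/6$ for odd $b$. As $\frac43\ln2<1$, the last claim follows.
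\end{proof}

\section{PH QSDC Performance Analysis}

\subsection{Distance from Capacity}

Let $R_{\rm mf}$ be the best rate of memory-free PH QSDC on a static channel, and recall that $\lambda=\ln(1/r)$.

\begin{theorem}\label{thm:cap}
Let $0<r\le1/5$. If $\eta\le r^3/8$, then
\begin{gather}
R_{\rm mf}\ge\eta\,(1-3r\lambda-4r),\label{eq:mf}\\
\eta\,(1-\tfrac52r\lambda-5r)\le Q_2\le C\le\eta\,(1-r\lambda).\label{eq:main}
\end{gather}
For all $\eta\le1/2$, with absolute implied constants,
\begin{equation}
-\ln(1-\eta)-C=\Theta(\eta r\lambda),\label{eq:theta}
\end{equation}
and the same holds for $Q_2$.
\end{theorem}
\begin{proof}
\emph{Lower bounds.} Put $u=(m-1)(1-r)/Z$, so that $(\Lambda+r)/Z=1+u$. Using $\ln(1+u)\ge u-u^2/2$ in \eqref{eq:gamma} gives
\[
\Gamma\ge1-r-\frac1m-\frac{m}{2M}-r\kappa .
\]
Choose $m$ to be the power of two with $\xi=mr\in[1,2)$, and take $M=m^2/2$. Then $m\ge8$ and $\Lambda+r\le M+m+1\le m^2$. It follows that
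\[
\Gamma\ge1-3r\lambda-r(1+2/\xi+2\ln\xi)\ge1-3r\lambda-3.5r .
\]
For $\eta\le r^3/8$, \eqref{eq:c} gives $c\ge\eta(1-r/2)$. Theorem~\ref{thm:rate} now yields \eqref{eq:mf}. Theorem~\ref{thm:mem} adds at least $r\lambda/2-r$ to $\Gamma$, which yields the left side of \eqref{eq:main}. Both bounds are trivial where they are negative.

\emph{Upper bound.} For $\eta\le1/2$ we have $r\le\bar n/\eta\le4r<1$. Also $g(\bar n)\ge\bar n\ln(e/\bar n)$, and $z\ln(e/z)$ increases on $(0,1]$. So \eqref{eq:plob} gives
\begin{equation}
C\le-\ln(1-\eta)-\eta r(1+\lambda).\label{eq:up}
\end{equation}
For $\eta\le r$ we have $-\ln(1-\eta)\le\eta+\eta r$, which completes \eqref{eq:main}.

\emph{Uniformity.} Inequality \eqref{eq:up} is one half of \eqref{eq:theta}. For $\eta\le r^3/8$, the other half follows from \eqref{eq:main}. For larger $\eta$ it follows from \eqref{eq:rci}, because
\[
g(\bar n)\le g(4r\eta)\le4r\eta\,[1+\ln(1+2/r^4)]=O(\eta r\lambda).\qedhere
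\]
\end{proof}

\subsection{Comparison with Multi-Rail Hashing}

Multi-rail protocols \cite{winnel,mlg} herald the number $F$ of arriving photons and then distill. We define $R_{\rm mr}$ generously. For $F\ne M$ we credit the hashing yield $\max\{0,-S(A|B),-S(B|A)\}$. For $F=M$ we allow any distillation protocol, including recurrence. We average over $F$, divide by $m$, and take the supremum over all $m$ and $M$, which may depend on $\eta$.

\begin{theorem}\label{thm:mr}
Fix $0<r\le1/5$ and put $\alpha=1-2r-r\ln\frac{(1-r)^2}{2r^2}$. Then $\limsup_{\eta\to0}R_{\rm mr}/\eta$ is at most
\begin{equation}
\max\Big\{0.37,\ \sup_{m\ge2}\tfrac{m-1}{m}\big[\alpha-r\ln(m-1)\big]\Big\}\le e^{-3r\lambda}.\label{eq:mr}
\end{equation}
\end{theorem}
\begin{proof}
\emph{Weak sources.} With at most $N_s$ photons per mode on average, pure loss $\tau$ limits every two-way rate to $g(\frac{1+\tau}2N_s)-g(\frac{1-\tau}2N_s)$ \cite{tgw}. Our channel is a degraded version of that one. For $N_s=1/10$ the limit is $(0.1\ln21+o(1))\tau$, which is below $0.37\eta$. So assume $m\le10M$. The sector $F=0$ is a product state. Put $\delta=e^{-22/r}/4$ and $F_0=\max\{2,\delta M\}$.

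\emph{The sector $F=1$.} If $M=1$, then $\sigma_1$ is $c$ times a maximally entangled state plus a multiple of the identity. It contributes at most $c(\ln m)/m<0.37\eta$.

If $M\ge2$, it contributes $c\max\{0,\Gamma\}$. With $u$ as above, put $\zeta=u/(1+u)$. Then $\ln(1+u)/u\le(1+u)^{-1/2}\le1-\zeta/2$ and $\kappa=\ln[(m-1)(1-r)/(r\zeta)]$. Hence
\[
\Gamma\le\tfrac{m-1}m\big[(1-r)(1-\zeta/2)-r\kappa\big].
\]
The bracket is largest at $\zeta=2r/(1-r)$, where it equals $\alpha-r\ln(m-1)$.

\emph{Sectors $F\ge F_0$.} Binomial loss followed by amplification gives the generating function
\[
\varphi(z)=\E z^F=\frac{[G-\eta+(\eta-\nu)z]^M}{(G-\nu z)^{M+m}}.
\]
For $\eta<\delta$ we have $\varphi(\delta/\eta)\le e^{\delta M+2\delta(M+m)}\le e^{23F_0}$. So $\Pr[F\ge F_0]\le(e^{23}\eta/\delta)^{F_0}$. Every yield is at most $\ln d_M\le M+m\le11F_0/\delta$. These sectors therefore contribute $O(\eta^2)$, uniformly in $m$ and $M$.

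\emph{Sectors $2\le F<\delta M$.} We show that $S(AB)\ge\ln d_M$, so that hashing yields nothing.

The commutator $[L,L^\dagger]$ is the total photon number plus $m$. The sector therefore splits into subspaces indexed by $i=0,\dots,F$. The $i$th is the image under $(L^\dagger)^{F-i}$ of the kernel of $L$ in the sector $(M-F+i,i)$. On it,
\[
\frac{(L^\dagger)^sL^s}{(s!)^2}=\binom{F-i}{s}\binom{\Lambda+i}{s}.
\]
By \eqref{eq:sigma}, the normalized state has eigenvalues $\mu_i\propto\sum_sr^{-s}\binom{F-i}s\binom{\Lambda+i}s$. The ratio of term $s$ of $\mu_{i+1}$ to term $s+1$ of $\mu_i$ is
\[
r\,\frac{s+1}{F-i}\cdot\frac{(s+1)(\Lambda+i+1)}{(\Lambda+i+1-s)(\Lambda+i-s)}\le\frac{4F}M\le e^{-22/r}.
\]
The eigenvalue $\mu_0$ has multiplicity $d_{M-F}$. Thus $\mu_i\le e^{-22i/r}/d_{M-F}$, and
\begin{equation}
S(AB)\ge\ln d_{M-F}+22\,\E[i]/r .\label{eq:ent}
\end{equation}

It remains to bound $\E[i]$. Let $\ket{M_f}$ have $M$ photons in the mode given by a unit vector $f$. Inserting the Haar resolution of the $(M+1)$-photon identity into $b_{j'}b_j^\dagger$ gives
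\[
\frac{F\Lambda-L^\dagger L}{M+m}=d_M\!\int\proj{M_{\bar f}}\otimes(F-a_f^\dagger a_f)\,df .
\]
The numerator on the left has eigenvalues $i(\Lambda+i-F)\le i\Lambda$. Hence $\E[i]\ge\E[O|F]$, where $O$ counts the output photons outside $f$ when $\ket{M_f}$ is sent.

Write $\chi(z)=z\varphi(z)/(G-\nu z)$. The $m-1$ modes outside $f$ are thermal, so $\E[Oz^F]=(m-1)\nu\chi(z)$. Differentiating $\varphi$ gives
\[
\E[Fz^F]=\chi(z)\Big[m\nu+\frac{M\eta}{G-\eta+(\eta-\nu)z}\Big].
\]
Here $\chi$ is the product of $G-\eta+(\eta-\nu)z$ and a series with nonnegative coefficients. Since $\eta>\nu$ and $\eta/(G-\eta)=\nu/r$, the right side is at most $(\nu Z/r)\chi(z)$, coefficient by coefficient. Hence
\[
\E[O|F]\ge\frac{Fr(m-1)}{Z}\ge\frac{Fr(m-1)}{11M}.
\]
The last term of \eqref{eq:ent} is thus at least $2F(m-1)/M$. Since
\[
\ln\frac{d_M}{d_{M-F}}\le\frac{F(m-1)}{M-F+1}\le\frac{2F(m-1)}M,
\]
we obtain $S(AB)\ge\ln d_M$.

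\emph{The inequality in \eqref{eq:mr}.} For $r\le1/5$ we have $\alpha\le1-2r\lambda$ and $e^{-3r\lambda}>0.37$. Applying $1-z\le e^{-z}$ to both factors bounds each term of the supremum by $\exp[-2r\lambda-1/m-r\ln(m/2)]$. Finally, $1/m+r\ln(m/2)\ge r\ln(e/(2r))\ge r\lambda$.
\end{proof}

\subsection{Results and Analysis}

Since $e^{-3r\lambda}=1-3r\lambda+O(r^2\lambda^2)$, Theorems~\ref{thm:cap} and~\ref{thm:mr} give
\begin{equation}
\liminf_{\eta\to0}\frac{Q_2-R_{\rm mr}}{\eta}\ge\frac r2\ln\frac1r-O(r).
\end{equation}
As $r\to0$, this closes one quarter of the gap between multi-rail hashing and the upper bound \eqref{eq:plob}.

The separation also appears at moderate noise. Take $r=0.05$, so that $\alpha<0.6403$. For every $z>0$,
\[
z(\alpha-0.48-r\ln z)\le re^{(\alpha-0.48)/r-1}<0.48 .
\]
Setting $z=m-1$ shows that the high-loss limit of $R_{\rm mr}/\eta$ is at most $0.480$. In the same limit, \eqref{eq:mem} with $m=8$ and $M=60$ gives $0.486$.

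Table~\ref{tab:num} evaluates the closed forms by hand at 50~dB of loss. The block parameters are not optimized. At $r=0.05$, the memory-free rate is more than twice both the RCI and the basic six-state rate.

\begin{table}[t]
\caption{Rate Divided by $\eta$ at $\eta=10^{-5}$}
\label{tab:num}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
$r$ & $0.02$ & $0.05$ & $0.1$\\\hline
Six-state, $c\,\Gamma(2,1,r)$ & 0.28 & 0.20 & 0.11\\\hline
RCI \eqref{eq:rci} & 0.67 & 0.22 & $<0$\\\hline
PH QSDC block $(m,M)$ & $(32,600)$ & $(8,60)$ & $(4,15)$\\
\quad\textbf{memory-free} & 0.72 & 0.47 & 0.21\\
\quad\textbf{with memory} & 0.74 & 0.49 & 0.21\\\hline
Upper bound \eqref{eq:plob} & 0.90 & 0.80 & 0.67\\\hline
\end{tabular}
\end{table}

\section{Implementation Plan for PH QSDC}

\subsubsection*{Phase 1: Small Blocks}
The case $m=2$, $M=1$ uses six-state hardware. Multiphoton patterns can be heralded from $m$ identical two-mode squeezers by counting idler photons. Given the total $M$, the pattern is exactly uniform, and the theorems apply to each value of $M$ separately.

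\subsubsection*{Phase 2: Larger Blocks}
Data blocks need only a record of the arrival slot. Test blocks need an $m$-mode interferometer at each end. Alice's detectors must distinguish zero, one and several photons. No local oscillator is required.

\subsubsection*{Phase 3: Quantum Memories}
Theorem~\ref{thm:mem} requires nondestructive photon counting and joint processing of many stored blocks. It also delivers entanglement, which a quantum network can use for other tasks.

\section{Discussion}

\subsection{Comparison With Similar Protocols}

\subsubsection{Security}
Theorem~\ref{thm:sec} covers general attacks at finite length, and no key pool is needed apart from authentication. The parties share no encryption key before the message is sent. Even so, the protocol is information-theoretically equivalent to key agreement followed by a one-time pad. Because $C$ equals the secret-key capacity, no QSDC protocol has a capacity advantage over key distribution.

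\subsubsection{Distance}
The rate is linear in the one-way transmissivity, and at fixed small $r$ it has no loss cutoff. The curve in \cite{lf} comes without a noise model, so we compare scaling rather than individual points. At fixed background $\nu$, the ratio $r$ grows with distance, and every protocol fails once $\eta\le\nu$. Schemes with intermediate stations lie outside our model.

\subsubsection{Channel Loss and Atmospheric Disturbances}
By Theorem~\ref{thm:rate}, fading enters only through two averages. When $(M+m)\eta\ll1$ throughout, these are essentially the mean transmissivity and the mean background.

\subsubsection{Cost}
The rates are per mode, and the gain is paid for in photons. The choice in Theorem~\ref{thm:cap} uses of order $1/r$ photons per mode.

\subsection{Limitations and Future Work}

\subsubsection{Theoretical Challenges}
The exact capacity remains open: at high loss, the coefficient of $r\ln(1/r)$ lies between $1$ and $5/2$. Theorem~\ref{thm:mem} assumes a known channel, as capacity results do, and only the memory-free protocol is proved secure against general attacks. Our rates are useful for small $r$, whereas the protocols of \cite{mlg,bp1} tolerate much stronger noise. We have not derived the high-loss behavior of the numerically optimized bounds in \cite{orto,bp1}.

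\subsubsection{Technological Constraints}
The proof assumes ideal Fock-state sources and ideal number resolution. Bob's list decoder is not efficient, and the margin $\Delta$ calls for very long runs. Imperfect sources, efficient codes and sharper estimation are the next steps toward deployment.

\section{Conclusion}

PH QSDC replaces the predicted performance of LF QSDC with a proved security guarantee and a closed-form rate. Without quantum memory, it comes within a fraction $O(r\ln(1/r))$ of the capacity, however high the loss. With memory, it surpasses multi-rail hashing at the leading order in the noise. At any loss beyond 3~dB, weak background light therefore costs a fraction $\Theta(r\ln(1/r))$ of the noiseless capacity.

\section*{Data Availability}
No experiments, simulations or datasets were used.

\end{document}
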